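\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\B{\mathcal{B}}
\def\Cyl{\mathcal{C}}
\def\O{\mathcal{O}}
\def\e{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\II}{II}

\begin{document}

\title[Mean Convex, Ancient, Free Boundary MCF]{Classification of Mean Convex Ancient Solutions to Free Boundary Mean Curvature Flow in Dimensions up to Seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify mean convex ancient mean curvature flows of bounded area, with or without free boundary, in compact manifolds of dimension three to seven: each emanates from a smooth minimal hypersurface, and is determined by that hypersurface and a choice of side. In dimension eight the backward limit can be singular.
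\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A smooth family of embeddings $X:M\times I\to N$ of a compact connected $n$-manifold into a Riemannian $(n+1)$-manifold is a \emph{mean curvature flow} if
\begin{equation}\label{eq:mcf}
\partial_tX=-H\nu,
\end{equation}
where $\nu$ and $H$ are the unit normal and mean curvature of $M_t:=X(M,t)$. We call the flow \emph{mean convex} if $H>0$ and $M_t$ is the relative boundary of a compact region $K_t$ with outward normal $\nu$. Huisken \cite{Hu84} proved that closed convex hypersurfaces of $\R^{n+1}$ contract to round points. White \cite{Wh00} followed mean convex flows through their singularities, and showed that for $n\le6$ whatever survives as $t\to+\infty$ is a smooth minimal hypersurface. We study the opposite end of time, that is, \emph{ancient} solutions, for which $I=(-\infty,0]$. The simplest mean convex examples are the shrinking spheres in $\R^{n+1}$ and the spheres which leave an equator of $S^{n+1}$.

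When $N$ has a boundary, with outward normal $\nu^N$, the \emph{free boundary} problem consists of
\begin{equation}\label{eq:fb}
\begin{cases}
\partial_tX=-H\nu&\text{on }M,\\
X(\cdot,t)^{-1}(\partial N)=\partial M,\\
\langle\nu,\nu^N\rangle=0&\text{on }\partial M.
\end{cases}
\end{equation}
Its basic theory is due to Stahl \cite{St1,St2}, and White's results were extended to it in \cite{EHIZ}. Throughout, $N$ is compact and connected, and $\partial N$ is either empty or has positive mean curvature. A \emph{minimal hypersurface} will mean a smooth, compact, connected, stationary solution of \eqref{eq:fb}. We identify ancient solutions which agree at all sufficiently negative times.

Bourni and Langford classified the convex ancient solutions in the disc and in the ball \cite{BL1,BL2}, and those in the sphere were classified in \cite{HS}. Bourni, Burns and Catron \cite{BBC} showed that a bounded strictly convex planar domain carries exactly two convex ancient solutions for each of its diameters. In higher dimensions diameters are replaced by minimal hypersurfaces, and convexity by mean convexity. Following work of Choi and Mantoulidis \cite{CM} on the closed case, Bourni and Franz \cite{BF} recently constructed a mean convex solution emanating from any unstable minimal hypersurface $\Sigma$. For nondegenerate $\Sigma$, they proved that it is the only one converging to $\Sigma$ in $C^{1,\alpha}$ from that side. They posed the problem of classifying ancient solutions without assuming backward convergence, and asked whether the backward limit of a mean convex solution can be singular.

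A bound for the area provides a backward limit only as a stationary varifold (cf.\ \cite{Sun}). The theory of \cite{Wh00} does not apply to this varifold, which is in general unstable and has no reason to minimise area on either side. Our main result is that it is nevertheless smooth.

\begin{thm}\label{thm:main}
Let $2\le n\le6$, and let $\{M_t\}_{t\le0}$ be a mean convex ancient solution to \eqref{eq:fb} with bounded area. As $t\to-\infty$, $M_t$ converges smoothly to an embedded minimal hypersurface $\Sigma$. The convergence has multiplicity one if $\Sigma$ is two-sided, and is that of a double cover if $\Sigma$ is one-sided.
\end{thm}

The limit and the side determine the solution (Proposition \ref{prop:unique}), so we obtain the following counterpart of the theorem of \cite{BBC}.

\begin{thm}\label{thm:class}
Let $2\le n\le 6$, and let $N$ be a smooth bounded domain in $\R^{n+1}$ with $\II>0$ on its boundary, or the round sphere $S^{n+1}$. Up to time translation, the mean convex ancient solutions of bounded area in $N$ are in one-to-one correspondence with the pairs consisting of an embedded minimal hypersurface and one of its two sides.
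\end{thm}

The restriction on the dimension is sharp.

\begin{thm}\label{thm:example}
The unit ball of $\R^8$ contains a smooth mean convex ancient solution of bounded area which converges to the Simons cone as $t\to-\infty$.
\end{thm}

The area bound is a hypothesis: we do not decide the further question in \cite{BF} of whether a mean convex solution can violate it. Some equivalent hypotheses are listed in Remark \ref{rem:area}.

The proof of Theorem \ref{thm:main} turns instability to our advantage. Suppose that the flow is at distance at least $e^{-\omega}$ from its backward limit. Then a curved, almost minimal piece of size $r$ cannot last much longer than $\omega r^2$. We make this into a curvature estimate by induction on the scale. Borel's growth lemma then yields time-slices whose speed is exponentially small compared with their curvature scale, and we show that the backward limit lies, with multiplicity one, in a thin collar of such a slice. We use the outward minimising property from \cite{Wh00} and the regularity theory of Schoen--Simon \cite{SS} and Wickramasekera \cite{Wi}. Standard estimates are collected in the appendix.

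\section{Existence}

In this section we construct the solutions of Theorems \ref{thm:class} and \ref{thm:example}, in both cases as limits of solutions defined on longer and longer time intervals.

\subsection{Solutions leaving a smooth minimal hypersurface}

The construction in this subsection is known (see \cite{BF,CM,MP}). We include a short version because Lemma \ref{lem:linear} is also needed for uniqueness.

Fix an auxiliary metric on $N$ which is a product in Fermi coordinates near $\partial N$, and denote its exponential map by $\widehat\exp$. For a hypersurface meeting $\partial N$ orthogonally, with unit normal $\nu$, set
\begin{equation}\label{eq:Phi}
\Phi(p,s):=\widehat\exp_p(s\nu(p)).
\end{equation}
The curves $\Phi(p,\cdot)$ which start on $\partial N$ remain on it.

Let $\Sigma$ be a minimal hypersurface with a chosen unit normal, passing to the double cover if it is one-sided. For graphs $s=u(p,t)$ over $\Sigma$, \eqref{eq:fb} is a quasilinear parabolic equation with an oblique boundary condition. Its linearisation at $u=0$ is
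\begin{equation}\label{eq:jacobi}
u_t=\Delta u+(|A|^2+\Ric(\nu,\nu))u,\qquad \nabla_{\nu^N}u=\II(\nu,\nu)u\ \text{ on the boundary}.
\end{equation}
The separated solutions are $e^{-\lambda_jt}\varphi_j$, with $\lambda_1<\lambda_2\le\cdots$ and $\varphi_1>0$. The difference of two small solutions of the nonlinear problem solves a linear problem with coefficients close to those of \eqref{eq:jacobi}. We write $\|\cdot\|$ for the supremum norm on $\Sigma$.

\begin{lem}\label{lem:linear}
There are $c,C>0$ and, for each $T\ge2$, a number $\eta_T>0$ such that any solutions $u,\tilde u$ on $[t-1,t+T]$ with $C^4$ norms at most $\eta_T$ satisfy the following.
\begin{enumerate}
\item[(a)] If $u>0$, then $\|u(t+T)\|\ge ce^{-\lambda_1T}\|u(t)\|$.
\item[(b)] If $w=u-\tilde u$ has a zero at time $t+T$, then $\|w(t+T)\|\le Ce^{-\lambda_2T}\|w(t)\|$.
\end{enumerate}
\end{lem}
\begin{proof}
After normalising and letting $\eta_T\to0$, the Schauder estimates reduce both statements to the same ones for \eqref{eq:jacobi}. In (a), the Harnack inequality gives $u(t+1)\ge c\|u(t)\|\varphi_1$, and we apply the maximum principle. In (b), we have $w(t+T)=\beta\varphi_1+O(e^{-\lambda_2T}\|w(t)\|)$ for some $\beta\in\R$. Evaluating at the zero bounds $\beta$.
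\end{proof}

\begin{prop}\label{prop:exist}
If $\lambda_1<0$, there is an ancient solution $u>0$ with $u_t>0$ which converges smoothly to $0$ as $t\to-\infty$.
\end{prop}
\begin{proof}
Fix $T$ with $ce^{-\lambda_1T}\ge2$. Start the flow from $j^{-1}$ times a fixed nonnegative bump function supported in the interior of $\Sigma$. By the Schauder estimates, the solution stays small in $C^4$ while it is small in $C^0$. During this period $\|u\|$ grows at most exponentially, and by Lemma \ref{lem:linear}(a) it doubles in time $T$. It therefore first reaches a fixed small value after a time which tends to infinity with $j$. Translating that time to $0$ and letting $j\to\infty$, we obtain a positive ancient solution with $\|u(t)\|\le C2^{t/T}$.

By the Harnack inequality, $u(t+\cdot)/\|u(t)\|$ subconverges as $t\to-\infty$ to a positive ancient solution of \eqref{eq:jacobi}. All Fourier coefficients of such a solution are bounded at all times by multiples of the first, so it is a multiple of $e^{-\lambda_1t}\varphi_1$. Hence $u_t>0$ for very negative $t$, and then for all $t$ by the maximum principle.
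\end{proof}

\subsection{A solution leaving the Simons cone}

For $(x,y)\in\R^4\times\R^4$ write $a=|x|$, $b=|y|$, $r^2=a^2+b^2$, and
\[
P=a^2-b^2,\qquad F=a^4-b^4.
\]
The Simons cone is $\{a=b\}$. The function $F$ is taken from De Philippis and Paolini \cite{DP}. Complete ancient flows asymptotic to quadratic cones are studied in \cite{Pa}.

Along a flow, any function $v$ on $\R^8$ satisfies $(\partial_t-\Delta)v=-\tr_{TM_t}D^2v$. At a critical point of $v|_{M_t}$, the vector $Dv$ is normal. This gives, at the critical points of $P$ and $F$ respectively,
\begin{equation}\label{eq:PF}
(\partial_t-\Delta)P=\frac{2P}{r^2},\qquad(\partial_t-\Delta)F=-\frac{12P^3}{a^4-a^2b^2+b^4}.
\end{equation}

\begin{lem}\label{lem:barriers}
Let $\{M_t\}_{t\in[\alpha,0]}$ be a solution in the unit ball which lies in $\{P>0\}$. Suppose that $P$ takes a single value $g(t)$ on $\partial M_t$, and that $g$ is nondecreasing. Then, for $\alpha\le t'\le t\le 0$,
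\begin{enumerate}
\item[(a)] $\min_{M_t}P\ge e^{2(t-t')}\min_{M_{t'}}P$,
\item[(b)] $\max_{M_t}F\le\max\{g(t),\max_{M_\alpha}F\}$,
\item[(c)] $\max_{M_t}F\le Ce^{C(t-t')}\max_{M_{t'}}F$,
\item[(d)] $\min_{M_t}P\ge g(t-2)/3$, provided $t-2\ge\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
On the boundary, $\nabla_{\nu^N}P=2P>0$ and $F=P$. So (a) and (b) follow from \eqref{eq:PF}.

For (c), take a smooth $\chi(r)>0$, equal to $1$ near $0$, with $\chi'(1)>4\chi(1)$. The maximum of $v=F/\chi$ is then interior, and there $(\partial_t-\Delta)v\le Cv$. Near the origin this follows from \eqref{eq:PF}. Elsewhere it holds because $\{v=0\}$ is a regular level set which is minimal.

For (d), let $\e=g(t-2)/3$, and consider $v=P-\e(r^2+t'-t+1)$ on $M_{t'}$ for $t'\in[t-2,t]$. It is positive initially and on the boundary. At a first zero, the components $(\nu_a,\nu_b)$ of the normal are proportional to $((1-\e)a,-(1+\e)b)$. Since $a>b$, we get $\nu_a^2-\nu_b^2\ge-2\e$. Thus $(\partial_{t'}-\Delta)v=2(\nu_a^2-\nu_b^2)+13\e>0$, which is impossible.
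\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $\psi(r)$ be smooth, convex, equal to $1$ near $0$, and such that $\psi'(1)=2\psi(1)$. For small $\lambda>0$, the hypersurface $\{P=\lambda\psi\}$ meets the unit sphere orthogonally. We orient it as the boundary of $\{P\ge\lambda\psi\}$. Where $\psi=1$, its mean curvature is $\lambda r^{-3}$. Elsewhere it is a graph of height $\lambda\psi/2r+O(\lambda^2)$ over the cone, whose Jacobi operator on radial functions is $\partial_r^2+6r^{-1}\partial_r+6r^{-2}$. Hence
\[
H=\frac{\lambda}{2r}\Big(\psi''+\frac{4\psi'}{r}+\frac{2\psi}{r^2}\Big)+O(\lambda^2)>0.
\]
The flow starting from this hypersurface is mean convex and $O(4)\times O(4)$-invariant, and $P\ge\lambda$ along it by the proof of Lemma \ref{lem:barriers}(a). We follow it as long as $g\le1/2$.

Write $-\nu=(e_a,e_b)$. Initially $e_a\ge1/2$ and $e_b\le0$. The same holds on the boundary, where $(e_a,e_b)=(b,-a)$. Since $|A|^2\ge3e_a^2/a^2+3e_b^2/b^2\ge3/a^2$ and
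\[
(\partial_t-\Delta)e_a=(|A|^2-3a^{-2})e_a,
\]
the inequality $e_a\ge1/2$ is preserved. So is $e_b\le0$, by the maximum principle for the component $e_by_1/b$ of $-\nu$ on $\{y_1>0\}$. Thus the profile curve is a graph of $a$ over $b$ with slope in $[0,\sqrt3]$. Near the sphere it is also a graph of bounded slope over the radial direction. This bounds the area. By \cite{EH,St1}, it also bounds the curvature and its derivatives, interior in time, in terms of a positive lower bound for $P$.

By (a), the flow therefore reaches $g=1/2$ in finite time. We translate this time to $0$. By (c), the initial time tends to $-\infty$ as $\lambda\to0$. By (b) and (c), $g(t)\ge ce^{Ct}$ for each fixed $t$ once $\lambda$ is small, and then (d) bounds $P$ from below uniformly in $\lambda$. A subsequence thus converges to a smooth ancient solution with $H\ge0$ and bounded area, on which $P>0$. By (a), (d) and (b), this solution satisfies $\max_{M_t}F\le g(t)\le3e^{2(t+2)}$ for $t\le-2$. Hence it converges to the cone as $t\to-\infty$, and $H>0$ by the strong maximum principle.
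\end{proof}

\section{Estimates for the Curvature}\label{sec:curv}

In this section and the next, we fix a solution as in Theorem \ref{thm:main}. Constants may depend on this solution. Our aim here is to find time-slices on which $H$ is exponentially small in comparison with the curvature scale.

Throughout this section we reflect across $\partial N$, as explained in the appendix, so that all hypersurfaces are closed. We denote the area measure of $M_t$ by $\mu_t$, ambient balls by $B_r(x)$, and intrinsic balls of $M_t$ by $\B_t(p,r)$. Set
\[
U:=\bigcup_{t\le0}K_t,\qquad Z:=N\setminus U,\qquad d(t):=\dist(K_t,Z).
\]
Then $U$ is open, $Z$ is compact and nonempty, and $d$ is positive and increasing, with $d(t)\to0$ as $t\to-\infty$.

The hypersurfaces $M_t$ foliate $U\setminus K_0$. On this set $\dv\nu=H$, and the volume measure is $H\,d\mu_t\,dt$. So, for $t_1<t_2$ and Lipschitz $\varphi$,
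\begin{equation}\label{eq:div}
\int\varphi\,d\mu_{t_1}-\int\varphi\,d\mu_{t_2}=\int_{t_1}^{t_2}\!\!\int(\varphi H^2+H\nabla_\nu\varphi)\,d\mu_t\,dt.
\end{equation}
The divergence theorem also gives the outward minimising property of \cite{Wh00}:
\begin{equation}\label{eq:outward}
|M_t|\le\operatorname{Perimeter}(K')\qquad\text{whenever }K_t\subset K'\Subset U.
\end{equation}
For a time interval $I$, define
\[
E_r(x,I):=r^{-n}\int_I\int_{B_r(x)}\Big(H^2+\frac Hr\Big)d\mu_t\,dt.
\]
By \eqref{eq:div} and Lemma \ref{lem:std}(b), for all $x$ and all small $r$,
\begin{equation}\label{eq:Ebound}
E_r(x,(-\infty,0])\le C.
\end{equation}

\subsection{Comparing two time-slices}

We begin by showing that the flow is regular between two nearby regular sheets, however long it takes to pass from one to the other.

\begin{lem}\label{lem:sandwich}
There is $R\ge10$ such that the following holds for all small $r$. Let $t_1<t_2$, and suppose that $|A|\le(R^2r)^{-1}$ on $(M_{t_1}\cup M_{t_2})\cap B_{R^2r}(x)$. Let $\gamma\subset B_r(x)$ be a path from $M_{t_1}$ to $M_{t_2}$ which meets these hypersurfaces only at its endpoints. Then, for $t\in[t_1+R^2r^2,t_2)$, the flow contains graphs $u(\cdot,t)$ over a fixed disc of radius $10r$ centred at $x$, which depend smoothly on $t$, contain $M_t\cap\gamma$, and satisfy $|\nabla u|\le1/10$ and $|A|\le1/r$.
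\end{lem}
\begin{proof}
Consider a sequence of such configurations with $R\to\infty$ and $R^2r\to0$, rescaled so that $Rr=1$ and $x=0$. The sheets of $M_{t_1}\cup M_{t_2}$ which meet $B_{10}$ are disjoint and become flat on larger and larger balls, so they become parallel. The sheets $G_1$ and $G_2$ through the endpoints of $\gamma$ converge to a hyperplane $\Pi$ through $0$.

Let $\O$ be the region between $G_1$ and $G_2$ over the disc of radius $4$ in $\Pi$. It contains no other sheet, since such a sheet would separate the endpoints of $\gamma$. Hence $\O\subset K_{t_1}\setminus K_{t_2}$. For $\varphi\ge0$ supported in $B_3$ and $t\in(t_1,t_2)$, the divergence theorem on $\O\setminus K_t$ gives
\[
\int_{M_t\cap\O}\varphi\le\int_{G_1}\varphi+\int_\O|\nabla\varphi|=\int_\Pi\varphi+o(1).
\]
By Lemma \ref{lem:std}(c), $M_t\cap\O$ has bounded curvature in $B_{1/2}$ for $t\ge t_1+1$. It meets $\gamma$, lies in a slab whose width tends to $0$, and satisfies the area bound above. So in $B_{1/4}$ it is a single graph whose gradient tends to $0$. The conclusion follows for all large terms of the sequence.
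\end{proof}

\subsection{A local curvature estimate}

The next proposition is the main step. It requires no bound on the multiplicity, and the distance to $Z$ enters only through its logarithm.

\begin{prop}\label{prop:eps}
There are $\delta,r_0,L>0$ such that the following holds for all $\omega\ge1$ and $r\le r_0$. Suppose that $d\ge e^{-\omega}$ on $I=[t_0-L\omega r^2,t_0+L\omega r^2]\subset(-\infty,0]$, and that $E_r(x,I)\le\delta$. Then
\[
|A|\le\frac1r\quad\text{on }M_t\cap B_{r/2}(x)\quad\text{for }|t-t_0|\le\tfrac12L\omega r^2.
\]
\end{prop}
\begin{proof}
The constant $\delta=\delta(n)$ is chosen at the end. Suppose that the statement fails for $r_0=1/i$, $L=i$ and some $\omega_i$. The curvature is bounded on the compact time interval $\{d\ge e^{-\omega_i}\}$, so the radii at which the statement fails have a positive infimum. Choose a counterexample whose radius $r_i$ is less than twice this infimum. Then
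\begin{equation}\label{eq:induction}
\text{the statement holds, with $L=i$ and $\omega=\omega_i$, at all radii $\le r_i/2$.}
\end{equation}
Rescale so that $r_i=1$, $x=0$ and $t_0=0$. We obtain flows $M^i_t$, bounding regions $K^i_t$, for $|t|\le T_i:=i\omega_i$. We call $s=t/T_i\in[-1,1]$ the \emph{slow time}.

Regard $H\,d\mu\,dt$ and $H^2d\mu\,dt$ as measures in the variables $(x,s)$. By \eqref{eq:div} they are locally bounded, so along a subsequence they converge to measures $m_0$ and $m_1$. By \eqref{eq:div} and Helly's selection theorem, we may assume that for every $s$ the area measures of $M^i_{sT_i}$ converge to a measure $W_s$. Since the regions are nested and have locally bounded perimeter, we may also assume that $K^i_{sT_i}$ converges in $L^1_{\rm loc}$ to a set $K^\infty_s$.

Call $s\in(-1,1)$ \emph{typical} if, for every ball $B$,
\[
(m_0+m_1)(B\times[s-\theta,s+\theta])=O(\theta)\quad\text{as }\theta\to0.
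\]
Almost every $s$ is typical. For such $s$, \eqref{eq:div} shows that the area measures of $M^i_{t_i}$ converge to $W_s$ whenever $t_i/T_i\to s$. By Lemma \ref{lem:std}(b), the sets $M^i_{t_i}$ then converge to $\spt W_s$ locally in the Hausdorff sense. We can choose $t_i$ so that $\int_BH^2\to0$ for every $B$. Hence $W_s$ is a stationary integral varifold, by Lemma \ref{lem:std}(d).

Call $(x,s)$ \emph{regular} if the curvatures of the $M^i$ are uniformly bounded, for large $i$, in some neighbourhood of $(x,s)$. Put $\mathcal Q_\theta:=\overline B_{2\theta}(x)\times[s-\theta^2,s+\theta^2]$. By \eqref{eq:induction}, $(x,s)$ is regular if, for some $\theta\le1/2$ with $|s|+\theta^2<1$,
\begin{equation}\label{eq:crit}
\theta^{-n}m_1(\mathcal Q_\theta)+\theta^{-n-1}m_0(\mathcal Q_\theta)<\delta.
\end{equation}
For fixed $x$ and $\theta$, by \eqref{eq:Ebound}, this can fail for only a bounded number of disjoint time intervals. Therefore
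\begin{equation}\label{eq:dense}
\text{for each $x$, the set of $s$ with $(x,s)$ regular is open and dense.}
\end{equation}
In the three claims below, $s$ is a typical time.

\begin{claim}\label{cl:smooth}
If $\spt W_s$ is a smooth embedded hypersurface $G$ near $x$, then $(x,s)$ is regular.
\end{claim}
\begin{proof}
Let $q$ be the constant multiplicity of $W_s$ near $x$, and let $h=\dist(\cdot,G)$. Fix a small $a>0$. For small $\theta$, choose typical times $s_\pm$ with $\theta^2<\pm(s_\pm-s)<2\theta^2$. Applying \eqref{eq:div} to $h$ times a cutoff function gives
\[
\int_{B_{2a}(x)}h\,dW_{s_\pm}=O(\theta^2).
\]
By the monotonicity formula, $\spt W_{s_\pm}$ converges to $G$ near $x$ as $\theta\to0$. Thus $\int_{B_{2a}(x)}h^2\,dW_{s_\pm}=o(\theta^2)$. Since $G$ is minimal, $\tr_\Pi D^2(h^2)\ge-Ch^2$ near $G$ for every hyperplane $\Pi$. The mean value inequality on stationary varifolds \cite{MS} then yields
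\[
h=o(\theta)\quad\text{on }\spt W_{s_\pm}\cap B_a(x).
\]
So, in $B_a(x)$, the set $K^\infty_{s_-}\setminus K^\infty_{s_+}$ has its boundary in an $o(\theta)$-neighbourhood of $G$. Its volume there is $O(\theta^2)$, so the set itself lies in this neighbourhood. It follows that $m_0(B_{3\theta}(x)\times[s_-,s_+])=o(\theta^{n+1})$.

Next, let $\varphi\ge0$ be a radial cutoff function, supported in $B_3$ and positive on $\overline B_2$, whose integral over hyperplanes through $0$ is $1$. For $y\in G\cap B_{a/2}(x)$, set
\[
q_\pm(y):=\theta^{-n}\int\varphi\Big(\frac{z-y}{\theta}\Big)dW_{s_\pm}(z).
\]
Any limit of the rescalings of $W_{s_\pm}$ by $\theta^{-1}$ about such points is a stationary integral varifold supported in a hyperplane. By the constancy theorem, $q_\pm$ is uniformly within $o(1)$ of the integers. It is continuous in $y$, and its averages tend to $q$. Hence $q_\pm=q+o(1)$. Now \eqref{eq:div} gives
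\[
m_1(\mathcal Q_\theta)\le C\theta^n|q_-(x)-q_+(x)|+C\theta^{-1}o(\theta^{n+1})=o(\theta^n),
\]
and \eqref{eq:crit} holds for small $\theta$.
\end{proof}

\begin{claim}\label{cl:stable}
The regular part of $W_s$ is stable.
\end{claim}
\begin{proof}
Otherwise there are a component $G$ of the regular part and a smooth $\zeta\ge0$, compactly supported in $G$, with
\[
Q:=\int_G(|\nabla\zeta|^2-|A|^2\zeta^2)<0.
\]
If $G$ meets the limit of $\partial N$, then it is symmetric and not flat. It therefore meets this hyperplane orthogonally, and we may take $\zeta$ to be symmetric.

By Claim \ref{cl:smooth}, there is $s_0>0$ with the following property. For large $i$ and $|t/T_i-s|\le s_0$, the hypersurface $M^i_t$ covers a connected neighbourhood of $\spt\zeta$ by graphs with uniformly bounded derivatives. These graphs are as close to $G$ as we like if $s_0$ is small and $i$ is large. Let $G^i_t$ be a component of this covering, chosen continuously in $t$, and lift $\zeta$ to it.

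Push $G^i_t$ out of $K^i_t$ by $\e\zeta$, using \eqref{eq:Phi}. For $\e=ce^{-\omega_i}$, the region added to $K^i_t$ lies in the rescaled $U$. So \eqref{eq:outward} and the second variation formula give
\[
0\le\e\int_{G^i_t}\zeta H+\frac{\e^2}{4}Q.
\]
By the Harnack inequality, $ce^{-\omega_i}\le H\le C$ on $\spt\zeta$ for $|t/T_i-s|\le s_0/2$.

On the other hand, $H$ solves \eqref{eq:jacobi} along the flow. The terms involving $\Ric$ and $\II$ scale to zero, and $H$ and $H\log H$ are uniformly small. Therefore
\begin{align*}
\frac{d}{dt}\int_{G^i_t}\zeta^2\log H
&\ge\int_{G^i_t}\big(\zeta^2|\nabla\log H|^2-2\zeta\langle\nabla\zeta,\nabla\log H\rangle+|A|^2\zeta^2\big)-\frac{|Q|}{4}\\
&\ge\frac{|Q|}{2}.
\end{align*}
Integrating over a time interval of length $s_0T_i$ gives $T_i\le C\omega_i$, which is false for large $i$.
\end{proof}

\begin{claim}\label{cl:classical}
No tangent cone of $W_s$ is supported on a union of three or more half-hyperplanes with a common boundary.
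\end{claim}
\begin{proof}
Let $\mathbf C$ be such a cone at $x$. We distinguish two cases.

Suppose first that, along a subsequence, $x$ is a limit of points outside $K^i_{-T_i}$. It is also a limit of points of $K^i_{sT_i}$. Hence $x\in\spt W_{s'}$ for every typical $s'<s$. By \eqref{eq:dense}, we may choose $s'$ so that $(x,s')$ is regular. Then $M^i_{s'T_i}$ contains graphs which converge to a smooth hypersurface $G$ through $x$. The later time-slices are disjoint from these graphs. So, near $x$, $W_s$ is a sum of two stationary varifolds, one on each closed side of $G$. Accordingly, $\mathbf C$ is a sum of two stationary cones, each in a half-space bounded by $T_xG$. Such cones are supported in $T_xG$ \cite[\S36]{Si}, a contradiction.

In the remaining case, a fixed ball about $x$ lies in $K^i_{-T_i}$ for all large $i$. A diagonal argument gives rescaled flows which converge to the static cone $\mathbf C$, and whose regions $K^j$ satisfy \eqref{eq:outward} for arbitrary additions within any fixed ball. The cross-section of $\mathbf C$ consists of rays with multiplicities $q_l\ge1$. Since $\mathbf C$ is stationary, the rays cut the plane into sectors with angles $\alpha_l<\pi$. Along a subsequence, each sector is in the limit either inside or outside $K^j$. Let $e$ be the number of outside sectors. Near a ray of multiplicity one, the convergence is smooth by Lemma \ref{lem:std}(c), so one of the two adjacent sectors is inside. Thus $\sum q_l\ge2e$.

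Let $\Delta$ be the convex polygon whose vertices are the unit vectors on the rays. Compare $K^j$ with $K^j\cup(\Delta\times[-\ell,\ell]^{n-1})$. Letting $j\to\infty$ and then $\ell\to\infty$, we obtain
\[
\sum_lq_l\le\sum_{\text{outside sectors}}2\sin(\alpha_l/2).
\]
The right side is $0$ if $e=0$, and is less than $2e$ otherwise. This is again a contradiction.
\end{proof}

By Claims \ref{cl:stable} and \ref{cl:classical} and Theorem \ref{thm:W}, $\spt W_s$ is a possibly empty union of parallel hyperplanes. By Claim \ref{cl:smooth}, $M^i_{sT_i}$ converges to it smoothly on compact sets.

We can now finish the proof. Choose typical times $s_1<-3/4$ and $s_2>3/4$, and put $t_j=s_jT_i$. The slices $M^i_{t_1}$ and $M^i_{t_2}$ are disjoint, so all their limiting hyperplanes are parallel, say horizontal. By assumption there are points $y_i\in M^i_{t}\cap B_{1/2}$, with $|t|\le T_i/2$, at which $|A|>1$. Let $\gamma$ be the maximal vertical segment through $y_i$ whose interior misses both slices.

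The region swept out in $B_1$ has volume at most $\delta$, and the sheets of the two slices are almost horizontal. So, for small $\delta$, $\gamma$ has length at most $C(n)\delta$. Let $G$ and $G'$ be the sheets through its endpoints. Let $\O\subset B_1$ be the region between them over the horizontal disc of radius $1/4$ about $y_i$, and let $\varphi$ be a fixed cutoff function on that disc. If $G$ and $G'$ belonged to the same slice, then $\nu$ would point out of $\O$ along both, or into $\O$ along both. This would give
\[
c(n)\le\int_{G\cup G'}\varphi=\Big|\int_\O\dv(\varphi\nu)\Big|\le C(n)\delta,
\]
which we exclude by the choice of $\delta$. Hence $\gamma$ joins $M^i_{t_1}$ to $M^i_{t_2}$. For large $i$, Lemma \ref{lem:sandwich} applies with $r=1$ and gives $|A|(y_i)\le1$, a contradiction.
\end{proof}

Combining the proposition, at radius $2R^2r$, with \eqref{eq:Ebound} and the pigeonhole principle, we obtain the following.

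\begin{lem}\label{lem:good}
There is $L_1$ such that, for $\omega\ge1$, small $r$ and any $x$, every time interval of length $L_1\omega r^2$ on which $d\ge e^{-\omega}$ contains a time $t$ with $|A|\le(R^2r)^{-1}$ on $M_t\cap B_{R^2r}(x)$.
\end{lem}

\subsection{Almost stationary time-slices}

Given a time $t_*$, write $I(\ell)=[t_*-\ell,t_*+\ell]$ and $\B(p,r)=\B_{t_*}(p,r)$. We regard $H$ and $A$ as defined on $M\times(-\infty,0]$.

\begin{lem}\label{lem:traj}
There are $c,C>0$ such that the following holds for $\omega\ge1$, $r\le c$ and $C\omega r^2<\ell\le1/2$. If $d\ge e^{-\omega}$ and $H(p,\cdot)\le\beta\le r^2$ on $I(\ell)$, then
\[
|A|\le\frac1r\quad\text{and}\quad H\le C\beta\qquad\text{on }\B(p,cr)\times I(\ell-C\omega r^2).
\]
\end{lem}
\begin{proof}
The trajectory of $p$ over $I(\ell)$ has length at most $r^2$. Apply Lemma \ref{lem:good} at $x=X(p,t_*)$ to find times $t_1$ and $t_2$ within $L_1\omega r^2$ of the two ends of $I(\ell)$. Lemma \ref{lem:sandwich}, with $\gamma=X(p,[t_1,t_2])$, gives $|A|\le1/r$ on $\B_t(p,r)$ for $t\in[t_1+R^2r^2,t_2)$. By Lemma \ref{lem:std}(a), $H\le C\beta$ on $\B_t(p,cr)$ on a slightly shorter interval. There the metric changes at the rate $2H|A|\le Cr$, so the balls at different times are comparable.
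\end{proof}

Let $f(t):=-\log d(t)$. There are times $b_k\to-\infty$ with
\begin{equation}\label{eq:borel}
f\big(b_k-2f(b_k)^{-1/7}\big)\le2f(b_k).
\end{equation}
Indeed, if the opposite inequality held at all sufficiently negative times, then iterating it would make $f$ unbounded on a bounded interval. This is Borel's growth lemma (see \cite{Ha}). Suppressing the index $k$, we fix the notation
\[
f:=f(b_k),\qquad\tau:=f^{-1/7},\qquad\rho:=f^{-2/3},\qquad t_*:=b_k-\tau,\qquad S:=M_{t_*}.
\]
Thus $f\to\infty$ as $k\to\infty$, and $e^{-2f}\le d\le e^{-f}$ on $I(\tau)$.

\begin{prop}\label{prop:quiet}
There are constants $D$ and $C_j$ such that, for large $k$, the hypersurface $S$ has intrinsic diameter at most $D$ and satisfies
\[
|\nabla^jA|\le C_j\rho^{-1-j},\qquad 0<H\le e^{-f/2}.
\]
\end{prop}
\begin{proof}
We take $\omega=2f$, so that $\omega\rho^2=2f^{-1/3}=o(\tau)$.

We first find one slow trajectory. Take a path of length $e^{-f}$ from a point $x\in Z$ to $K_{b_k}$. Apply Lemma \ref{lem:good} at $x$, with $r=\rho$, near both ends of $I(\tau)$, obtaining times $t_1$ and $t_2$. Part of our path joins $M_{t_1}$ to $M_{t_2}$ as in Lemma \ref{lem:sandwich}. The resulting graphs are monotone in $t$, and all of them meet this path. So their height at the centre of the disc varies by at most $Ce^{-f}$. The function $|u_t|$ is comparable to $H$ and solves a linear parabolic equation. By the Harnack inequality, $H\le C\rho^{-2}e^{-f}$ over the disc of radius $\rho$ for $t\in I(3\tau/4)$. In particular, there is $p_0\in M$ with
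\begin{equation}\label{eq:start}
H(p_0,\cdot)\le C\rho^{-2}e^{-f}\quad\text{on }I(3\tau/4).
\end{equation}

We next claim that, if $\ell\in[\tau/2,\tau]$ and $H(p,\cdot)\le\beta\le e^{-f/2}$ on $I(\ell)$, then
\begin{equation}\label{eq:step}
|A|\le\frac2\rho\quad\text{and}\quad H\le C\beta\qquad\text{on }\B(p,c_1\rho)\times I(\ell-Cf^{-5/6}),
\end{equation}
for a constant $c_1>0$. The point is that much less time is lost here than in Lemma \ref{lem:traj} at the scale $\rho$.

That lemma gives $|A|\le1/\rho$ on $\B(p,c\rho)$ at time $t_*$. Now apply it at the scale $r=f^{-7/6}$, along chains of at most $C\rho/r=Cf^{1/2}$ balls starting from $p$. The time lost is at most $Cf^{1/2}\omega r^2=Cf^{-5/6}$, and the bound for $H$ is multiplied by at most $\exp(Cf^{1/2})$. Thus
\[
|A|\le\frac1r\quad\text{and}\quad H\le e^{-f/3}\qquad\text{on }\B(p,c\rho)\times I(\ell-Cf^{-5/6}).
\]
By Lemma \ref{lem:std}(a), on a slightly smaller set we have
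\[
|\partial_tA|\le C|\nabla^2H|+CH(1+|A|^2)\le e^{-f/4},
\]
and the metric is almost constant in time. Hence $|A|\le2/\rho$ on this set. Applying Lemma \ref{lem:std}(a) at a scale comparable to $\rho$ proves \eqref{eq:step}.

Fix any $D_0$. Starting from \eqref{eq:start}, apply \eqref{eq:step} along chains of at most $CD_0/\rho$ balls. The total time lost is $CD_0f^{-1/6}=o(\tau)$, and the bound for $H$ is multiplied by at most $\exp(CD_0f^{2/3})$. So, for large $k$, we have $|A|\le2/\rho$ and $H\le e^{-f/2}$ on $\B(p_0,D_0)\times I(\tau/2)$. By \eqref{eq:sob}, every intrinsic unit ball on which $H\le1$ has area at least $c$. If $D_0$ is large compared with the area bound, it follows that $\B(p_0,D_0)$ contains all of $M$. The derivative estimates follow from Lemma \ref{lem:std}(a).
\end{proof}

\section{Asymptotics for the Height}\label{sec:height}

In this section we prove Theorem \ref{thm:main}. Let $V$ be the limit varifold of Lemma \ref{lem:V}, whose support is $\partial U$. We know so far that $V$ comes within $e^{-f}$ of the slice $S$ at one point. We shall show that its height over $S$ is small everywhere.

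We work in $N$ itself. In addition to the notation of Proposition \ref{prop:quiet}, set
\[
K:=K_{t_*},\qquad\e:=e^{-f/2},\qquad\sigma:=\exp(-f^{3/4}),
\]
and let $\Phi$ be the map \eqref{eq:Phi} for $S$. The symbol $o(1)$ refers to $k\to\infty$.

\begin{lem}\label{lem:collar}
After possibly lifting the flow to a double cover of $N$, the map $\Phi$ embeds $S\times[-\sigma,\sigma]$ in $N$ for all large $k$.
\end{lem}
\begin{proof}
We first check that $\Phi(S\times[-\rho^3,\rho^3])\subset N$. Let $\xi=\dist(\cdot,\partial N)$. Within intrinsic distance $c\rho$ of $\partial S$ we have $|\nabla_\nu\xi|\le C\xi/\rho$, which suffices. Let $p$ be any other point, and suppose that $\xi(p)<\kappa(c\rho)^2$ for a small constant $\kappa$. Then $\xi+\kappa\dist_S(p,\cdot)^2$ has an interior minimum on $\B(p,c\rho)$. At this minimum $\xi+|\nabla^S\xi|\le C\rho$, so the Laplacian of the function is at most $-\min H_{\partial N}+C\kappa+o(1)<0$. This is impossible. Hence $\xi(p)\ge\kappa(c\rho)^2$, which again suffices.

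Let $w_\pm(p)$ be the first $s>0$ with $\Phi(p,\pm s)\in S$, or $\rho^3$ if there is no smaller such $s$. If $w_\pm(p)<\rho^3$, the sheet which is hit is a graph over $\B(p,c\rho)$. Its height solves a linear elliptic equation with an oblique boundary condition, whose coefficients are bounded at the scale $\rho$ and whose right side is $O(\e)$. By the Harnack inequality, $w_\pm\le C(w_\pm(p)+\e)$ on a smaller ball of radius comparable to $\rho$. This is trivially true also when $w_\pm(p)=\rho^3$. The diameter bound gives
\[
\max w_\pm\le e^{C/\rho}(\min w_\pm+\e).
\]
So, for each sign, either $\min w_\pm\ge3\sigma$ or $\max w_\pm\le\sigma^{1/2}$. If the first alternative holds for both signs, the lemma follows.

In the second alternative, the restriction of $\Phi$ to $\{0\le\pm s\le w_\pm\}$ is a local diffeomorphism which preserves boundaries. It is therefore a covering of $\overline{N\setminus K}$ for the sign $+$, and of $K$ for the sign $-$. The covered set has volume $O(\sigma^{1/2})$. Since $K\supset K_0$, this cannot happen for the sign $-$. For the sign $+$ the covering has degree two, as each point of $S$ has one preimage in each end of $\{0\le s\le w_+\}$. Attaching a copy of $K$ to each end produces a double cover of $N$ to which $K$, and hence every $K_t$, lifts homeomorphically. The lifted regions occupy at most half of the volume of the cover. If we apply Section \ref{sec:curv} to the lifted flow, the second alternative therefore does not occur for large $k$.
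\end{proof}

We assume from now on that this lift has been made, if it is needed. Define the \emph{height} on $N\setminus K$ by
\[
h(\Phi(p,s)):=\min\{s+\e,\sigma\}\quad\text{for }0<s\le\sigma,\qquad h:=\sigma\quad\text{elsewhere}.
\]
The support of $V$ is disjoint from $K$. It contains a point $z$ with $h(z)\le2\e$, namely a point of $Z$ nearest to $K$.

The vector field $Y:=\Phi_*\partial_s$ is tangent to $\partial N$. On $S$ we have $Y=\nu$ and $\dv_SY=H\le\e$. By Proposition \ref{prop:quiet}, at any point of $\{h<\sigma\}$ and for any tangent hyperplane $\Pi$,
\begin{equation}\label{eq:Y}
|Y-\nabla^Nh|\le\frac{Ch}{\rho},\qquad|\dv_\Pi Y|\le\frac{Ch}{\rho^2}+\frac{C|\nabla^\Pi h|}{\rho}.
\end{equation}
Below, $\nabla$ denotes the gradient along $V$, and functions on $S$ are extended to be constant in $s$. Since $V$ is stationary,
\begin{equation}\label{eq:weak}
\int\big(\langle\nabla\psi,Y\rangle+\psi\dv_VY\big)\,dV=0
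\end{equation}
whenever $\psi$ vanishes on $\{h=\sigma\}$. In view of \eqref{eq:Y}, this is a weak elliptic equation for $h$ on $V$. Take $\psi=\varphi^2(h^{2\alpha-1}-\sigma^{2\alpha-1})$, where $\varphi$ is a function on $S$ and $0\le\alpha\le1/4$. Using \eqref{eq:Y} and Young's inequality, we find
\begin{equation}\label{eq:cacc}
\int_{\{h<\sigma\}}\varphi^2h^{2\alpha-2}|\nabla h|^2\,dV\le C\int_{\{h<\sigma\}}\big(|\nabla\varphi|^2+\rho^{-2}\varphi^2\big)h^{2\alpha}\,dV.
\end{equation}
Let $m(s):=V(\{h>s\})$.

\begin{lem}\label{lem:low}
$m(e^{-2f/5})=o(1)$.
\end{lem}
\begin{proof}
Let $\varrho=c\rho$, with $c$ so small that the balls $\B(p,10\varrho)$ are almost flat. Write $\Cyl(p,j):=\Phi(\B(p,j\varrho)\times(0,\sigma))$.

Let $p_0$ be the foot of $z$, and let $v=(4\e-h)_+$. On the support of $v$, the terms in \eqref{eq:Y} which do not involve $\nabla h$ are $O(\e/\rho)$ and $O(\e/\rho^2)$. Moser iteration (as in \cite{Se}), based on \eqref{eq:weak} and the Sobolev inequality for $V$, gives for $\kappa\le1$
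\[
2\e\le v(z)\le C\Big((\kappa\varrho)^{-n}\int_{\Cyl(p_0,\kappa)}v^2\,dV\Big)^{1/2}+C\kappa\e.
\]
Fixing $\kappa$ small, we conclude that, for some small $c_0>0$, the inequality
\begin{equation}\label{eq:mass}
V(\{h\le s\}\cap\Cyl(p,1))\ge c_0\rho^n
\end{equation}
holds with $p=p_0$ and $s=4\e$.

Suppose now that \eqref{eq:mass} holds for some $p$ and some $s\le\sigma/f$. By \eqref{eq:cacc} with $\alpha=0$, we have $\int_{\Cyl(p,4)}|\nabla\log h|\,dV\le C\rho^{n-1}$. By the coarea formula, there is $s'\in(s,fs)$ such that cutting $V$ off along $\{h=s'\}$ creates first variation of mass at most $C\rho^{n-1}/\log f$ in $\Cyl(p,4)$.

Rescale the part of $V$ in $\{h<s'\}\cap\Cyl(p,4)$ by $1/\rho$, reflecting if the base meets $\partial S$, and let $k\to\infty$. Any limit is a nonzero stationary integral varifold supported in the limit of the base, which is smooth and connected. By the constancy theorem, it is a positive integer multiple of that hypersurface. Consequently, uniformly in $p$ and $s$,
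\begin{equation}\label{eq:cover}
\int_{\{h\le fs\}}\varphi\,dV\ge\int_S\varphi-o(\rho^n)
\end{equation}
for all $\varphi\ge0$ supported in $\B(p,3\varrho)$ with $\varphi+\rho|\nabla\varphi|\le C$. Since $c_0$ is small, \eqref{eq:mass} then holds at every point of $\B(p,\varrho)$, with $s$ replaced by $fs$.

We reach every point of $S$ in at most $C/\rho$ such steps, and $4\e f^{C/\rho}\le e^{-2f/5}$. Summing \eqref{eq:cover} over a partition of unity with $O(\rho^{-n})$ members gives $V(\{h\le e^{-2f/5}\})\ge|S|-o(1)$. Finally, $|S|=V(N)-o(1)$, since $t_*\to-\infty$.
\end{proof}

\begin{lem}\label{lem:height}
For large $k$, we have $h\le3\sigma^2$ on $\spt V$.
\end{lem}
\begin{proof}
For $s<\sigma$ and $0<\alpha\le1/4$, let $v=(h^\alpha-s^\alpha)_+$. The Sobolev and H\"older inequalities, together with \eqref{eq:cacc} for $\varphi=1$, give
\[
\int v^2\,dV\le Cm(s)^{2/n}\int(|\nabla v|^2+v^2)\,dV\le Cm(s)^{2/n}\Big(1+\frac{\alpha^2}{\rho^2}\Big)\int h^{2\alpha}\,dV.
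\]
Also $h^{2\alpha}\le2v^2+2s^{2\alpha}$. So, if $m(s)^{2/n}(1+\alpha^2\rho^{-2})$ is small, then $\int h^{2\alpha}\,dV\le Cs^{2\alpha}$, and therefore
\begin{equation}\label{eq:decay}
m(s')\le C(s/s')^{2\alpha}\quad\text{for all }s'>s.
\end{equation}
By Lemma \ref{lem:low}, we may take $\alpha=\rho$ and $s=e^{-2f/5}$. This yields
\[
m(e^{-f/5})\le C\exp\big(-\tfrac25f^{1/3}\big),
\]
which is smaller than any power of $\rho$. We may therefore use \eqref{eq:decay} again, with $\alpha=1/4$ and $s=e^{-f/5}$, to obtain
\[
m(\sigma^2)\le Ce^{-f/10}\sigma^{-1}=o(\sigma^{2n}).
\]
If $h>3\sigma^2$ at a point of $\spt V$, then the ball of radius $\sigma^2$ about that point lies in $\{h>\sigma^2\}$. By Lemma \ref{lem:V} it has mass at least $c\sigma^{2n}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\theta=\sigma^{3/2}$, and reflect across $\partial N$. By Lemmas \ref{lem:collar} and \ref{lem:height}, near each point of $S$ and at the scale $\theta$, $S$ is a single almost flat sheet and $V$ lies within $o(\theta)$ of it. We argue as with the functions $q_\pm$ in Claim \ref{cl:smooth}. The rescalings of $V$ by $\theta^{-1}$ about the points of $S$ are uniformly close to hyperplanes of integer multiplicity. This integer $q$ is constant because $S$ is connected, and averaging gives $V(N)=(q+o(1))|S|$. Hence $q=1$.

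Now fix one large $k$. Since $\mu_t\to V$, the hypothesis of Lemma \ref{lem:std}(c) holds with $r=\theta$, at every point of $S$ and for all sufficiently negative times. At such times $M_t$ lies within $\theta/2$ of $S$. So the curvature of $M_t$ and all its derivatives remain bounded as $t\to-\infty$. It follows that $M_t$ converges smoothly to $\spt V$, with multiplicity one by the bound for the area ratios. The limit is a two-sided minimal hypersurface. Its interior does not touch $\partial N$, because $\partial N$ has positive mean curvature.

Suppose finally that we passed to a double cover. The limit and its image under the deck transformation are limits of the boundaries of disjoint regions. By the maximum principle they are disjoint or equal. In the first case the limit projects to an embedded two-sided hypersurface. In the second, the deck transformation exchanges its two sides, and it doubly covers an embedded one-sided hypersurface.
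\end{proof}

\begin{remark}\label{rem:area}
For a mean convex ancient solution with $2\le n\le6$, the following are equivalent:
\begin{enumerate}
\item[(a)] the area is bounded;
\item[(b)] $H$ is bounded;
\item[(c)] $|A|$ is bounded;
\item[(d)] $\mathcal H^n(\partial U)<\infty$.
\end{enumerate}
Theorem \ref{thm:main} shows that (a) implies the others, and (c) implies (b). By \eqref{eq:div}, $|M_t|\le|M_0|+\operatorname{vol}(N)\sup H$, so (b) implies (a). To see that (d) implies (a), apply \eqref{eq:outward} to the complement in $U$ of an efficient finite cover of $\partial U$ by small balls.
\end{remark}

\section{Uniqueness}

It remains to show that a solution is determined by its backward limit. For nondegenerate limits this was proved in \cite{BF}. We give a direct argument, in the spirit of the one-sided uniqueness theorem of \cite{CCMS}, which does not use nondegeneracy.

\begin{prop}\label{prop:unique}
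Two mean convex ancient solutions which converge smoothly to the same minimal hypersurface, from the same side, differ by a time translation.
\end{prop}
\begin{proof}
For very negative times, write the solutions as graphs $u,\tilde u>0$. In Lemma \ref{lem:linear}, fix $T$ with $Ce^{-\lambda_2T}\le\frac12ce^{-\lambda_1T}$. Both functions tend to $0$ smoothly. So we can translate $\tilde u$ in time, and choose $t_0$, in such a way that $w=u-\tilde u$ has a zero at time $t_0$ and both $C^4$ norms are at most $\eta_T$ for $t\le t_0$. By the maximum principle, $w$ has a zero at every earlier time. The ratio
\[
\mathcal R(t):=\frac{\|w(t)\|}{\|u(t)\|+\|\tilde u(t)\|}
\]
is at most $1$. By Lemma \ref{lem:linear}, it satisfies $\mathcal R(t)\le\frac12\mathcal R(t-T)$ for $t\le t_0$. Hence $\mathcal R$ vanishes.
\end{proof}

The classification now follows.

\begin{proof}[Proof of Theorem \ref{thm:class}]
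Since $N$ is simply connected, every embedded minimal hypersurface $\Sigma$ is two-sided and separates $N$. Testing the Rayleigh quotient of \eqref{eq:jacobi} with a constant function gives $\lambda_1<0$. By Proposition \ref{prop:exist}, each side of $\Sigma$ carries a mean convex ancient solution which converges smoothly to $\Sigma$, and which therefore has bounded area.

Conversely, by Theorem \ref{thm:main}, any mean convex ancient solution of bounded area converges smoothly to some such $\Sigma=\partial U$, and it lies on the side $U$. By Proposition \ref{prop:unique}, it is a time translate of the solution constructed on that side.
\end{proof}

\appendix

\section{Reflection and Standard Estimates}

We record here the known results used above, in the form in which we need them. Throughout, $\{M_t\}$ is a mean convex ancient solution of bounded area.

\subsection{Reflection}

Give the double of $N$ the smooth structure defined by Fermi coordinates. The doubled metric is smooth on each half and Lipschitz across $\partial N$. The double of $M_t$ is a closed embedded $C^2$ hypersurface, on which the first variation formula holds without boundary terms.

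About each point $x$ there is a chart in which the metric is $\delta_{ij}+O(|y-x|)$ and has bounded Christoffel symbols. If $x$ is near $\partial N$, we take this chart to be one in which $\partial N$ is a hyperplane of symmetry. All rescalings are made in such charts, so the rescaled metrics converge to the Euclidean one. Smooth convergence of doubled hypersurfaces means convergence in $C^2$ which is smooth on each half.

\subsection{Estimates for the flow}

The Michael--Simon inequality \cite{MS} holds on $M_t$ in the form
\begin{equation}\label{eq:sob}
\Big(\int|v|^{\frac n{n-1}}d\mu_t\Big)^{\frac{n-1}n}\le C\int\big(|\nabla v|+(1+H)|v|\big)d\mu_t.
\end{equation}
The boundary term is bounded by the right side, as one sees by applying the divergence theorem to $|v|$ times an extension of $\nu^N$.

\begin{lem}\label{lem:std}
There are positive constants $c,C,C_j,\eta$ such that the doubled flow satisfies the following for $r\le c$.
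\begin{enumerate}
\item[(a)] If $|A|\le1/r$ on $\B_t(p,r)$ for $|t-t_0|\le r^2$, then on $\B_{t_0}(p,cr)$, at time $t_0$,
\[
|\nabla^jA|\le C_jr^{-1-j},\qquad H+r|\nabla H|+r^2|\nabla^2H|\le CH(p,t_0+r^2).
\]
\item[(b)] We have $\mu_t(B_r(x))\le Cr^n$ for all $x$. If $x\in M_t$, then $\mu_{t-r^2}(B_{Cr}(x))\ge cr^n$.
\item[(c)] Let $M'_t$, for $t\in(t_0-r^2,t_0]$, be a flow consisting of components of $M_t\cap B_{2r}(x)$. Suppose that $|M'_t\cap B_s(y)|\le(1+\eta)|B^n_s|$ for all such $t$, all $y\in B_r(x)$ and all $s\in[\eta r,r]$. Then $|A|\le(\eta r)^{-1}$ on $M'_{t_0}\cap B_{r/2}(x)$.
\item[(d)] Consider time-slices rescaled by factors tending to infinity, with $\int_BH^2\to0$ for every ball $B$. Then a subsequence converges to a stationary integral varifold in $\R^{n+1}$.
\end{enumerate}
\end{lem}

Part (a) consists of the interior estimates \cite{EH,St1}, together with the Harnack and Schauder estimates \cite{Li} for the equation \eqref{eq:jacobi} satisfied by $H$.

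Parts (b) and (c) are the usual consequences of Huisken's monotonicity formula \cite{Hu90}, part (c) being White's local regularity theorem \cite{Wh05}. For free boundaries, see \cite{Ed}. The ambient metric contributes only lower order terms. Indeed, in the charts above, the error in Huisken's computation is at most $C(t_0-t)^{-1/2}$ times a wider Gaussian. Over a time $r^2$ it therefore integrates to at most $Cr$ times the supremum of the area ratios. For small $r$ this can be absorbed, which proves the first bound in (b). The Gaussian ratios are then monotone up to an error $Cr$, which is all that the other two statements require.

Part (d) is Allard's compactness theorem \cite{Si}, applied before reflecting. The measure of $\partial M_t$ is locally bounded, as in \eqref{eq:sob}. The limit is stationary for vector fields tangent to the limiting boundary, so its reflection is stationary \cite{Ed}.

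\subsection{The backward limit as a varifold}

\begin{lem}\label{lem:V}
As $t\to-\infty$, the measures $\mu_t$ converge to the weight of an integral varifold $V$ which is stationary for vector fields tangent to $\partial N$. The sets $M_t$ converge to $\spt V=\partial U$ in the Hausdorff sense, and
\[
cr^n\le V(B_r(x))\le Cr^n\quad\text{for }x\in\spt V\text{ and small }r.
\]
Moreover, $V$ satisfies \eqref{eq:sob} with $H=0$.
\end{lem}
\begin{proof}
The integrals of $H$ and $H^2$ over the whole flow are bounded by the volume of $N$ and by the area bound respectively. So $\mu_t$ converges, by \eqref{eq:div}. Along some sequence $t_j\to-\infty$ we have $\int H^2\,d\mu_{t_j}\to0$. Passing to the limit along this sequence gives integrality, stationarity and the Sobolev inequality. Since the regions $K_t$ exhaust $U$, their boundaries converge to $\partial U$. The remaining statements follow from Lemma \ref{lem:std}(b).
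\end{proof}

\subsection{Stable varifolds}

\begin{thm}[{\cite{Wi,SS}}]\label{thm:W}
Let $2\le n\le6$, and let $W$ be a stationary integral $n$-varifold in $\R^{n+1}$ with $W(B_r)\le Cr^n$ for all $r$. Suppose that
\[
\int|A|^2\zeta^2\le\int|\nabla\zeta|^2
\]
for all $\zeta$ compactly supported in the regular part of $W$. Suppose also that no tangent cone of $W$ is supported on a union of three or more half-hyperplanes with a common boundary. Then $\spt W$ is a locally finite union of parallel hyperplanes.
\end{thm}

By the Hopf boundary point lemma, the condition on tangent cones implies the structural hypothesis of Wickramasekera's regularity theorem \cite{Wi}. Hence $\spt W$ is smooth and embedded. The curvature estimate of Schoen and Simon \cite{SS}, applied on larger and larger balls, shows that it is flat.

\end{document}
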